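\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notations}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\title{\sc An elementary proof of the Farina--Soave theorem on
$1$-dimensional symmetry for a phase separation system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the Gibbons-type theorem of Farina and
Soave for positive solutions with algebraic growth of
\[
\Delta u=uv^2,\qquad \Delta v=u^2v\qquad\text{in $\R^N$, $N\ge2$}.
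\]
The proof relies on the maximum principle and on the Poisson formula in a
half-space, and needs neither monotonicity formulae nor blow-down analysis.
In place of uniform limits at infinity, we only assume that $u\ge v$ above
a horizontal slab and $u\le v$ below it.
\end{abstract}

\section{Introduction}

The subject of this note is the rigidity of classical solutions of
\begin{equation}\label{system}
\begin{cases}
\Delta u=uv^2 & \text{in $\R^N$}\\
\Delta v=u^2v & \text{in $\R^N$}\\
u,v>0 & \text{in $\R^N$},
\end{cases}
\end{equation}
with $N\ge2$. These equations describe the interface between two strongly
repelling Bose--Einstein condensates. Guided by the analogy with the
Allen--Cahn equation, Berestycki, Lin, Wei and Zhao proposed the following
counterpart of Gibbons' conjecture.

\begin{conj}[\cite{BLWZ}, section 7]
A solution of \eqref{system} is $1$-dimensional if, uniformly with respect
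to $x'\in\R^{N-1}$,
\begin{equation}\tag{h1}\label{limits}
(u,v)(x',x_N)\to
\begin{cases}
(+\infty,0) & \text{as $x_N\to+\infty$}\\
(0,+\infty) & \text{as $x_N\to-\infty$}.
\end{cases}
\end{equation}
\end{conj}

Let us recall what is known. For $N=1$ there is exactly one solution up to
the invariances of the system, and it grows linearly \cite{BLWZ,BTWW}. For
$N\ge2$ there are solutions which are not $1$-dimensional. Some grow
exponentially \cite{SZ}, and others \cite{BTWW} have \emph{algebraic growth},
meaning that for some $C>0$ and $d\ge1$
\begin{equation}\tag{h2}\label{growth}
u(x)+v(x)\le C(1+|x|^d)\qquad\forall x\in\R^N.
\end{equation}
Symmetry results for monotone or stable solutions in the plane can be found
in \cite{BLWZ,BTWW,Fa2}.

Farina and Soave \cite{FS} proved the conjecture in every dimension under
assumption \eqref{growth}. They first obtain monotonicity far from the
interface, using the Almgren and Alt--Caffarelli--Friedman formulae, uniform
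H\"older estimates, and a blow-down analysis which is uniform in the base
point. They then apply the moving planes method, and finally rotate the
direction of monotonicity. The last two stages were later carried out for
bounded solutions of related systems in \cite{FSS,AFN}. A second route is to
deduce linear growth from the blow-down theorem of \cite{BTWW}, and then to
use the theorem of K.~Wang \cite{Wa1,Wa2} that every solution with linear
growth is $1$-dimensional. That theorem requires the same monotonicity
formulae and, in addition, an improvement of flatness. Both results were
extended to more than two components by Soave and Terracini \cite{ST}.

Our purpose is to give a proof which uses only classical facts about the
Laplacian. We establish the following statement.

\begin{theorem}\label{main}
Let $N\ge2$, and let $(u,v)$ satisfy \eqref{system} and \eqref{growth}.
Suppose that, for some $M>0$,
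\begin{equation}\tag{h3}\label{sign}
u\ge v\quad\text{in $\{x_N>M\}$}\qquad\text{and}\qquad
u\le v\quad\text{in $\{x_N<-M\}$}.
\end{equation}
Then $u$ and $v$ are functions of $x_N$ alone, and $\pa_Nu>0>\pa_Nv$ in
$\R^N$.
\end{theorem}

Condition \eqref{sign} obviously holds if $u-v\to\pm\infty$ uniformly as
$x_N\to\pm\infty$, and in particular under \eqref{limits}. Hence Theorem
\ref{main} contains both Theorem 1.1 and Corollary 1.2 of \cite{FS}:

\begin{corollary}[Farina--Soave]
Let $N\ge2$, and let $(u,v)$ satisfy \eqref{system} and \eqref{growth}.
Suppose that \eqref{limits} holds, or only that $u-v\to\pm\infty$ as
$x_N\to\pm\infty$, uniformly in $x'$. Then $u$ and $v$ are functions of
$x_N$ alone, and $\pa_Nu>0>\pa_Nv$ in $\R^N$.
\end{corollary}

We comment on the proof and on the origin of its ingredients. The function
$u$ is subharmonic, while $u-v$ is superharmonic wherever $u\ge v$. In an
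upper half-space the two differ by at most $1$, so there $u$ is within
distance $1$ of a positive harmonic function. The Poisson formula and one
explicit barrier then yield
\begin{equation}\label{expansion}
u=a\,x_N^++O(1),\qquad v=b\,x_N^-+O(1)\qquad\text{in $\R^N$},
\end{equation}
with $a,b>0$. This argument, which I have not found in the literature on
\eqref{system}, replaces the whole asymptotic analysis of \cite{FS}. Since
the error in \eqref{expansion} is bounded, one can then slide the solution
directly in any upward direction, with no moving planes, no rotation of the
direction, and no limits of translated solutions.

The other ideas are borrowed. Lemma \ref{decay} is the estimate of Keller
\cite{Ke} and Osserman \cite{Os}. The sliding method is due to Berestycki
and Nirenberg \cite{BN}. It was applied to the scalar Gibbons conjecture by
Berestycki, Hamel and Monneau \cite{BHM}, and to system \eqref{system} by
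Wang \cite{Wa1}. Symmetry is deduced from monotonicity in all upward
directions as in \cite{Fa1,BHM}. From \cite{FS} we take the idea of passing
an inequality from one component to the other by the maximum principle in a
half-space.

The growth condition can be relaxed (Remark \ref{subexp}), but we do not
settle the conjecture in the absence of any growth condition.

\begin{notation}
Points are written $x=(x',x_N)\in\R^{N-1}\times\R$, and
$s^\pm=\max\{\pm s,0\}$. The value of the constant $C$ may change at each
occurrence. Note that \eqref{system}, \eqref{growth} and \eqref{sign} are
preserved by the substitution $(u,v)(x',x_N)\mapsto(v,u)(x',-x_N)$; this is
what the words ``by symmetry'' refer to.
\end{notation}

\paragraph{Plan of the paper}
In section \ref{sec:prelim} we show that the smaller component decays away
from the slab. Section \ref{sec:profile} contains the proof of
\eqref{expansion}, and section \ref{sec:monot} the sliding argument. Theorem
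\ref{main} follows in section \ref{sec:sym}. The textbook facts about the
Laplacian that we need are collected in the appendix. No earlier result on
system \eqref{system} is used.

\section{A preliminary estimate}\label{sec:prelim}

\begin{lemma}\label{decay}
Let $(u,v)$ satisfy \eqref{system} and \eqref{sign}, and let
$\kappa:=\sqrt{2N+8}$. Then
\[
v\le\frac{\kappa}{x_N-M}\quad\text{in $\{x_N>M\}$},\qquad
u\le\frac{\kappa}{|x_N|-M}\quad\text{in $\{x_N<-M\}$}.
\]
\end{lemma}

\begin{proof}
Fix $x$ with $r:=x_N-M>0$. In $B_r(x)$ we have $\Delta v=u^2v\ge v^3$.
Writing $\rho=|y-x|$, the function $z(y):=\kappa r/(r^2-\rho^2)$ tends to
$+\infty$ at $\pa B_r(x)$ and satisfies
\[
\Delta z=\kappa r\,\frac{2N(r^2-\rho^2)+8\rho^2}{(r^2-\rho^2)^3}\le z^3 .
\]
Thus $v-z$ has an interior maximum point, at which
$0\ge\Delta(v-z)\ge v^3-z^3$. The maximum is therefore nonpositive, and
$v(x)\le z(x)=\kappa/r$. The bound on $u$ follows by symmetry.
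\end{proof}

\section{The asymptotic profile}\label{sec:profile}

\begin{proposition}\label{profile}
Let $(u,v)$ satisfy \eqref{system}, \eqref{growth} and \eqref{sign}. There
are $a,b,\bar C>0$ such that
\[
|u-a\,x_N^+|\le\bar C\quad\text{and}\quad|v-b\,x_N^-|\le\bar C
\qquad\text{in $\R^N$}.
\]
\end{proposition}

\begin{proof}
By symmetry we only need to consider $u$. A translation in the $x_N$
variable affects the conclusion only through the value of $\bar C$. By Lemma
\ref{decay} we may therefore suppose that, for some $m>2$,
\begin{equation}\label{normal}
u\le1\quad\text{in $\{x_N\le1\}$},\qquad
v\le\min\{u,1\}\quad\text{in $\{x_N>m-1\}$}.
\end{equation}

\paragraph{Step 1)} \emph{$u(x)\le Cx_N\,(|x|/x_N)^N$ whenever
$x_N\ge2m$.}\\
In $\{x_N>m-1\}$ we have
\[
\Delta u\ge0,\qquad\Delta(u-v+1)=uv(v-u)\le0,\qquad u\le u-v+1 .
\]
Lemma \ref{sandwich} provides a harmonic function $h$ such that
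\begin{equation}\label{u and h}
0<u\le h\le u-v+1\le u+1\qquad\text{in $\{x_N>m-1\}$}.
\end{equation}
By Theorem \ref{poisson}, there is $a\ge0$ such that, for $x_N>m$,
\begin{equation}\label{repr}
h(x)=a(x_N-m)+c_N\int_{\{y_N=m\}}\frac{x_N-m}{|x-y|^N}\,h(y)\,dy' .
\end{equation}
The choice $x=(0',2m)$ shows that
$I:=\int_{\{y_N=m\}}|y|^{-N}h(y)\,dy'$ is finite. If $x_N\ge2m$ and $y_N=m$,
then $|x-y|\ge x_N/2$, and so
\[
|y|\le|x-y|+|x|\le\frac{3|x|}{x_N}\,|x-y| .
\]
Hence $u(x)\le h(x)\le ax_N+c_NI\,x_N(3|x|/x_N)^N$, which gives the claim.

\paragraph{Step 2)} \emph{$u(x)\le1+Cx_N$ whenever $x_N\ge1$.}\\
For $L\ge2m$ we compare $u$, in the slab $S_L:=\{1\le x_N\le L\}$, with the
positive harmonic function
\[
\Phi_L(x):=L\sin\Big(\frac{x_N}{L}\Big)
\sum_{j=1}^{N-1}\cosh\Big(\frac{x_j}{L}\Big).
\]
At a point $x=(L\eta,L)$ of the upper face, where $\eta\in\R^{N-1}$, step 1
gives
\[
u(x)\le CL\,(1+|\eta|^2)^{N/2}
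\le KL\sin(1)\sum_{j=1}^{N-1}\cosh\eta_j=K\Phi_L(x),
\]
with $K$ \emph{independent of $L$} and of $\eta$. On the lower face $u\le1$,
by \eqref{normal}. So the subharmonic function $u-1-K\Phi_L$ is nonpositive
on $\pa S_L$. It also tends to $-\infty$ as $|x|\to\infty$ in $S_L$, because
$\Phi_L$ grows exponentially there while $u$ satisfies \eqref{growth}. By
the maximum principle, $u\le1+K\Phi_L$ in $S_L$. Keeping $x$ fixed and
letting $L\to+\infty$, we obtain $u(x)\le1+K(N-1)x_N$.

\paragraph{Step 3)} \emph{End of the proof.}\\
By step 2 and \eqref{normal}, $u$ is bounded in $\{x_N\le m\}$. Then $h$ is
bounded on $\{x_N=m\}$ by \eqref{u and h}, so the Poisson integral in
\eqref{repr} is bounded. Using \eqref{u and h} again, we conclude that
$u-ax_N^+$ is bounded in $\R^N$.

Suppose that $a=0$. Then $u$ is bounded and subharmonic, and Lemma
\ref{max} gives $u(0)\le\sup_{\{x_N=s\}}u$ for every $s<0$. By Lemma
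\ref{decay} the right-hand side tends to $0$ as $s\to-\infty$, which
contradicts $u(0)>0$. Hence $a>0$.
\end{proof}

\begin{corollary}\label{bounds}
Under the same assumptions, for every $s\in\R$ the functions $v$ and
$|\nabla u|$ are bounded in $\{x_N\ge s\}$, and the functions $u$ and
$|\nabla v|$ are bounded in $\{x_N\le s\}$.
\end{corollary}

\begin{proof}
By Proposition \ref{profile}, $v$ and $u-ax_N$ are bounded in
$\{x_N\ge s-1\}$. Together with Lemma \ref{decay}, this shows that
$\Delta(u-ax_N)=uv^2$ is bounded there too. We apply the gradient estimate
\eqref{gradient} to $u-ax_N$. The second assertion follows by symmetry.
\end{proof}

\section{Monotonicity in the upward directions}\label{sec:monot}

\begin{proposition}\label{monot}
Let $(u,v)$ satisfy \eqref{system}, \eqref{growth} and \eqref{sign}, and let
$\xi=(\xi',1)$ with $\xi'\in\R^{N-1}$. Then
$\langle\nabla u,\xi\rangle\ge0\ge\langle\nabla v,\xi\rangle$ in $\R^N$.
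\end{proposition}

\begin{proof}
Write $u_t(x):=u(x+t\xi)$ and $v_t(x):=v(x+t\xi)$, and for $t>0$ set
\[
p_t:=u_t-u_{-t},\qquad q_t:=v_{-t}-v_t .
\]
From \eqref{system} we compute
\begin{equation}\label{differences}
\begin{split}
\Delta p_t&=v_t^2\,p_t-u_{-t}\,(v_t+v_{-t})\,q_t,\\
\Delta q_t&=u_{-t}^2\,q_t-v_t\,(u_t+u_{-t})\,p_t .
\end{split}
\end{equation}
By Proposition \ref{profile}, for each $t>0$ the functions $p_t$ and $q_t$
are bounded in $\R^N$, and
\begin{equation}\label{large t}
p_t\ge at-2\bar C\quad\text{in $\{x_N\ge0\}$},\qquad
q_t\ge bt-2\bar C\quad\text{in $\{x_N\le0\}$}.
\end{equation}
Consider the set
\[
\Sigma:=\big\{t>0:\ \text{$p_t\ge0$ in $\{x_N\ge0\}$ and
$q_t\ge0$ in $\{x_N\le0\}$}\big\}.
\]
It is closed in $(0,+\infty)$, and it is nonempty by \eqref{large t}. We
are going to show that it is open.

\paragraph{Step 1)} \emph{If $t\in\Sigma$, then $p_t\ge0$ and $q_t\ge0$ in
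all of $\R^N$.}\\
In $\{x_N<0\}$ we have $q_t\ge0$, hence $\Delta p_t\le v_t^2p_t$ by
\eqref{differences}. Since $p_t$ is bounded, and nonnegative on $\{x_N=0\}$,
Lemma \ref{max} applied to $-p_t$ gives $p_t\ge0$ in $\{x_N<0\}$. Likewise
$\Delta q_t\le u_{-t}^2q_t$ in $\{x_N>0\}$, and so $q_t\ge0$ there.

\paragraph{Step 2)} \emph{If $t\in\Sigma$, then $\inf_{\{x_N\ge0\}}p_t>0$
and $\inf_{\{x_N\le0\}}q_t>0$.}\\
Choose an odd integer $n=2k+1$ with $ant-2\bar C\ge1$. The following sum
telescopes, and \eqref{large t} gives
\[
\sum_{j=-k}^{k}p_t(y+2jt\xi)=p_{nt}(y)\ge1\qquad\text{if $y_N\ge0$}.
\]
Given $x$ with $x_N\ge0$, we integrate over $y\in B_1(x+e_N)$. As
$p_t\ge0$, we find
\[
|B_1|\le n\int_{B_R(x)}p_t,\qquad\text{where }R:=2+2kt|\xi| .
\]
By Corollary \ref{bounds}, $\lambda:=\sup_{\{y_N\ge-R\}}v_t$ is finite. By
step 1 and \eqref{differences}, $\Delta p_t\le\lambda^2p_t$ in $B_R(x)$. The
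mean value inequality of Lemma \ref{mean} then yields
\[
|B_1|\le n\,|B_R|\,e^{\lambda R}\,p_t(x).
\]
Since $n$, $R$ and $\lambda$ do not depend on $x$, this is the claim for
$p_t$. The proof for $q_t$ is identical, with $b$, $u_{-t}$ and lower
half-spaces in place of $a$, $v_t$ and upper half-spaces.

\paragraph{Step 3)} \emph{$\Sigma=(0,+\infty)$.}\\
Let $t\in\Sigma$ and $0<\tau<2t$. By Corollary \ref{bounds}, $\nabla u$ is
bounded in $\{x_N\ge-2t\}$ and $\nabla v$ is bounded in $\{x_N\le2t\}$.
Hence, with $C$ independent of $\tau$,
\[
\sup_{\{x_N\ge0\}}|p_\tau-p_t|+\sup_{\{x_N\le0\}}|q_\tau-q_t|\le C|\tau-t| .
\]
By step 2, every $\tau$ close enough to $t$ belongs to $\Sigma$. Thus
$\Sigma$ is open, and by connectedness $\Sigma=(0,+\infty)$.

\medskip

Step 1 now gives $p_t,q_t\ge0$ in $\R^N$ for every $t>0$. Dividing by $2t$
and letting $t\to0^+$, we obtain the proposition.
\end{proof}

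\section{$1$-dimensional symmetry}\label{sec:sym}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $x\in\R^N$. By Proposition \ref{monot}, the affine function
\[
\xi'\mapsto\langle\nabla_{x'}u(x),\xi'\rangle+\pa_Nu(x)
\]
is nonnegative on $\R^{N-1}$. Therefore $\nabla_{x'}u(x)=0$ and
$\pa_Nu(x)\ge0$. In the same way $\nabla_{x'}v(x)=0$ and $\pa_Nv(x)\le0$. So
$u$ and $v$ are functions of $x_N$ alone, with $u'\ge0\ge v'$ on $\R$. Since
$u''=uv^2>0$ and $v''=u^2v>0$, both $u'$ and $v'$ are strictly increasing on
$\R$. As they do not change sign, neither can vanish.
\end{proof}

\begin{remark}\label{subexp}
Assumption \eqref{growth} entered only in step 2 of Proposition
\ref{profile}, to ensure that $\Phi_L$ outgrows the solution in a slab. So
Theorem \ref{main} remains true, with the same proof, if we only assume that
$e^{-\eps|x'|}(u+v)$ is bounded in $\{|x_N|\le L\}$ for all $\eps,L>0$.
\end{remark}

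\appendix
\section{Appendix}

Here we state the classical linear results used above. The Poisson formula
and the gradient estimate are quoted from textbooks, and for the other three
statements we recall the short proofs. We write $H:=\{x_N>0\}$; by a rigid
motion, the results on $H$ apply to any half-space.

\subsection*{Harmonic functions in a half-space}

The following is the representation theorem for positive harmonic functions
\cite[Chapter 7]{ABR}, in the case of continuous boundary values.

\begin{theorem}\label{poisson}
Let $h\in C(\overline H)$ be nonnegative and harmonic in $H$. There is
$a\ge0$ such that
\[
h(x)=ax_N+c_N\int_{\pa H}\frac{x_N}{|x-y|^N}\,h(y)\,dy'
\qquad\forall x\in H,
\]
where the dimensional constant $c_N>0$ gives the kernel total mass $1$.
\end{theorem}

\begin{lemma}\label{sandwich}
Let $f,g\in C^2(H)$ satisfy $f\le g$ and $\Delta f\ge0\ge\Delta g$. Then
$f\le h\le g$ for some function $h$ harmonic in $H$.
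\end{lemma}

\begin{proof}
Exhaust $H$ by balls $D_j\subset\subset H$, and let $h_j$ be harmonic in
$D_j$ and equal to $f$ on $\pa D_j$. By the maximum principle,
$f\le h_j\le g$ in $D_j$. Being locally uniformly bounded, $(h_j)$ has a
subsequence which converges locally uniformly to a harmonic function $h$.
\end{proof}

\subsection*{The maximum principle in a half-space}

This Phragm\'en--Lindel\"of principle is a special case of
\cite[Lemma 2.1]{BCN}.

\begin{lemma}\label{max}
Let $w\in C^2(H)\cap C(\overline H)$ be bounded above, with $w\le0$ on
$\pa H$. If $\Delta w\ge c(x)w$ in $H$ for some function $c\ge0$, then
$w\le0$ in $H$.
\end{lemma}

\begin{proof}
The function
$\psi(x):=\sum_{j=1}^{N-1}\operatorname{Re}\sqrt{1+x_N+ix_j}$ is positive
and harmonic in $\overline H$, and tends to $+\infty$ as $|x|\to\infty$. For
$\eps>0$ the open set $\{w>\eps\psi\}$ is therefore bounded. The function
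$w-\eps\psi$ is subharmonic in this set and vanishes on its boundary, so the
set is empty. Let $\eps\to0$.
\end{proof}

\subsection*{Interior estimates}

For $w\in C^2(\overline{B_1(x)})$ one has, with $C$ depending only on $N$
(see \cite[section 3.4]{GT}),
\begin{equation}\label{gradient}
|\nabla w(x)|\le C\Big(\sup_{B_1(x)}|w|+\sup_{B_1(x)}|\Delta w|\Big).
\end{equation}

\begin{lemma}\label{mean}
Let $\lambda\ge0$, and let $w\in C^2(B_R(x))$ satisfy $w\ge0$ and
$\Delta w\le\lambda^2w$. Then
$\int_{B_R(x)}w\le|B_R|\,e^{\lambda R}\,w(x)$.
\end{lemma}

\begin{proof}
Let $\mu(r)$ be the mean of $w$ over $\pa B_r(x)$, and let $\varphi(r)$ be
the mean of $e^{\lambda y_1}$ over $\pa B_r(0)$. Then
$(r^{N-1}\mu')'\le\lambda^2r^{N-1}\mu$, and $\varphi$ satisfies the
corresponding equality. Hence $r^{N-1}(\mu'\varphi-\mu\varphi')$ is
nonincreasing, and it vanishes at $r=0$. So $\mu/\varphi$ is nonincreasing,
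and $\mu(r)\le\varphi(r)w(x)\le e^{\lambda R}w(x)$ for $r<R$.
\end{proof}

\end{document}
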